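\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title[On the mean-field approximation of Bose-Fermi mixtures]{On the mean-field approximation of Bose-Fermi mixtures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of C\'ardenas, Miller and Pavlovi\'c that derives a coupled Hartree system from the Schr\"odinger dynamics of $M$ fermions and $N$ bosons, with trace-norm rates $M^{-1/2}$ and $N^{-1/2}$. The proof shows that the standard deviations of one-body observables of the two species obey a closed pair of linear integral inequalities. It uses no Fock space, no truncated dynamics and no higher moments of the number of excitations. It also removes one of the scaling hypotheses, and replaces the double exponential growth in time by a single exponential.

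\medskip
\noindent\textbf{Keywords.} Bose-Fermi mixtures, mean-field limit, variance estimates.
\end{abstract}

\maketitle

\section{Introduction}

We consider $M$ spinless fermions and $N$ spinless bosons in $\R^d$. Their states are the unit vectors of
\[
\mathscr H\equiv L^2_a(\R^{dM})\otimes L^2_s(\R^{dN}),
\]
the space of wave functions that are antisymmetric in $x_1,\dots,x_M$ and symmetric in $y_1,\dots,y_N$. Only particles of different species interact, and the Hamiltonian is
\begin{equation}\label{H}
H\equiv-\frac{\hbar^2}{2m_F}\sum_{i=1}^M\Delta_{x_i}-\frac{\hbar^2}{2m_B}\sum_{j=1}^N\Delta_{y_j}+\lambda\sum_{i=1}^M\sum_{j=1}^NV(x_i-y_j).
\end{equation}
The parameters $\hbar,\lambda,m_F,m_B$ are positive, and $V$ is bounded, real and even.\footnote{Evenness serves only to write the potential $\int V(x-y)\rho_F(x)\dd x$ felt by a boson as $V*\rho_F$. If the former expression is used in \eqref{HH}, everything below holds without it.}

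\subsection{Historical background on single species systems}
For bosons, the derivation of the Hartree equation goes back to Hepp \cite{Hepp} and Spohn \cite{Spohn}. Rates of convergence were obtained by Rodnianski and Schlein \cite{RS} with coherent states in Fock space, and by Pickl \cite{Pickl} by counting the particles outside the condensate. For fermions with $\hbar=M^{-1/d}$, the short-time result of \cite{EESY} was extended to all times by Benedikter, Porta and Schlein \cite{BPS}, who introduced commutator bounds on the initial data. Petrat and Pickl \cite{PP} then gave a proof by the counting method.

The method closest to ours is that of Golse and Paul \cite{GP}. For one species with factorized data, they estimate the fluctuations of one-body observables by means of commutator bounds for the mean-field flow. They obtain a rate that is uniform in $\hbar$, in a dual Sobolev norm.

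\subsection{Bose-Fermi mixtures}
C\'ardenas, Miller and Pavlovi\'c \cite{CMP} studied \eqref{H} for initial data given by a Slater determinant times a condensate. Their main theorem, \cite[Theorem 2.3]{CMP}, compares the reduced density matrices in trace norm with the solution of the \emph{Hartree-Hartree equation}
\begin{equation}\label{HH}
\begin{cases}
i\hbar\partial_t\omega=[h_F(t),\omega],\qquad &h_F(t)\equiv-\frac{\hbar^2}{2m_F}\Delta+\lambda N\,V*\rho_B(t),\\[1mm]
i\hbar\partial_t\vp=h_B(t)\vp,\qquad &h_B(t)\equiv-\frac{\hbar^2}{2m_B}\Delta+\lambda M\,V*\rho_F(t),
\end{cases}
\end{equation}
where $\rho_F(t,x)=M^{-1}\omega(t;x,x)$ and $\rho_B(t,x)=|\vp(t,x)|^2$. They also study the limit $\hbar\downarrow0$ of \eqref{HH}, a separate problem that we do not revisit. For later work on mixtures, see \cite{CMMP} on fermion-mediated interactions and \cite{Cav1,Cav2} on the limiting Vlasov-Hartree system.

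The proof in \cite{CMP}, which is the only one we know of, counts excitations in Fock space. Its main obstacle is a term of the generator that is cubic in the excitations and prevents a direct Gr\"onwall estimate for their number. This term is cut off, all moments of the number operator are propagated for the truncated dynamics, and the cut-off is removed under an extra condition on the parameters. A further step passes from coherent to factorized states. For fermions coupled to a quantized field, Leopold and Petrat \cite{LP} close a counting argument by also tracking the second moment of the number of excited fermions. Both arguments give bounds that grow at least doubly exponentially in time.

Here we apply Gr\"onwall's lemma to standard deviations instead of numbers of excitations. Our observation is that the inequalities close if the two species are tested differently: the fermions against plane waves only, at the scale $\sqrt{\hbar M}$, and the bosons against all bounded operators, at the scale $\sqrt N$. The cubic term never has to be isolated, and trace-norm convergence follows after one more integration in time.

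\subsection{Organization of this paper}
The results are stated in Section \ref{s:results}. Section \ref{s:prelim} contains some elementary inequalities at fixed time. The variance estimates are proved in Section \ref{s:fluct}, and the theorem is deduced from them in Section \ref{s:proof}.

\section{Main Results}\label{s:results}

\noindent\textit{Notations.}
\begin{itemize}
\item[-] $\|\cdot\|_\op$, $\|\cdot\|_\HS$ and $\|\cdot\|_\tr$ are the operator, Hilbert-Schmidt and trace norms. The norm of a vector of operators is the sum of the norms of its components. Integrals and derivatives of operators are taken in the strong sense.
\item[-] $p\equiv-i\hbar\nabla$, and $e_k$ is multiplication by $e^{ik\cdot x}$.
\item[-] We normalize $\hat V$ by $V(x)=\int\hat V(k)e^{ik\cdot x}\dd k$, and set
\[
v\equiv\int_{\R^d}(1+|k|)^2|\hat V(k)|\dd k,\qquad\kappa\equiv\lambda\sqrt{\frac{NM}{\hbar}}.
\]
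\item[-] Constants $C$ may change from line to line. They never depend on $N$, $M$, $\hbar$, $\lambda$, $m_F$, $m_B$ or $t$.
\end{itemize}

\subsection{The mean-field approximation}
Given a bounded operator $O$ on $L^2(\R^d)$, we write $O_{x_i}$ and $O_{y_j}$ for its action on the indicated variable. The reduced density matrices of a vector $\Phi\in\mathscr H$ are defined by
\[
\tr(O\gamma_F^\Phi)=M\langle\Phi,O_{x_1}\Phi\rangle,\qquad\tr(O\gamma_B^\Phi)=N\langle\Phi,O_{y_1}\Phi\rangle.
\]
Those of $\psi(t)\equiv e^{-itH/\hbar}\psi$ are denoted by $\gamma_F(t)$ and $\gamma_B(t)$.

\begin{assumption}[Initial data]\label{ass}\leavevmode
\begin{enumerate}
\item (Zero temperature) $\psi=(\phi_1\wedge\dots\wedge\phi_M)\otimes\vp_0^{\otimes N}$, where $\|\vp_0\|=1$ and the first factor is the normalized Slater determinant of orthonormal functions $\phi_i$.
\item (Semi-classical bound) For a constant $L$, the projection $\omega_0\equiv\sum_{i=1}^M\proj{\phi_i}$ satisfies
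\[
\|[x,\omega_0]\|_\tr+m_F^{-1}\|[p,\omega_0]\|_\tr\le L\hbar M.
\]
\end{enumerate}
\end{assumption}

Let $(\omega(t),\vp(t))$ be the mild solution of \eqref{HH} with data $(\omega_0,\vp_0)$, continuous in trace norm and in $L^2$ respectively. Since $V$ is bounded, it exists globally by the usual contraction argument; see for instance \cite{BDF}.

\begin{theorem}[The mean-field approximation]\label{thm}
Let $d\ge1$ and $v<\infty$, and let $\psi$ satisfy Assumption \ref{ass}. Suppose that $m_F\ge1$ and $\lambda Nv\le\sigma^2m_F$ for a constant $\sigma>0$. Then there is $C=C(v,L,\sigma)$ such that for all $t\in\R$
\begin{align}
\frac1M\|\gamma_F(t)-\omega(t)\|_\tr&\le\frac{\mathcal E(t)}{\sqrt M},\label{mainF}\\
\frac1N\big\|\gamma_B(t)-N\proj{\vp(t)}\big\|_\tr&\le\frac{1+\mathcal E(t)}{\sqrt N},\label{mainB}
\end{align}
where $\mathcal E(t)\equiv C\kappa|t|\,e^{(3\sigma+C\kappa)|t|}$.
\end{theorem}

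Under the hypotheses of \cite{CMP}, this gives their Theorem 2.3.

\begin{corollary}[The theorem of C\'ardenas, Miller and Pavlovi\'c]\label{cor}
Let $v<\infty$, and let $\psi$ satisfy Assumption \ref{ass}(1) together with
\[
\|[x,\omega_0]\|_\tr\le C_0m_F^{-1/4}M\sqrt{\hbar M^{-1/d}},\qquad\|[p,\omega_0]\|_\tr\le C_0m_F^{1/4}M\sqrt{\hbar M^{-1/d}}.
\]
Suppose that $m_F\ge1$, $\lambda N\le m_F$ and $M^{-1/d}\le\hbar$. Set $\Lambda\equiv\kappa(1+\sqrt{\hbar M/N})$. Then there are $C,c>0$, depending only on $v$ and $C_0$, such that for all $t\in\R$
\begin{align*}
\frac1M\|\gamma_F(t)-\omega(t)\|_\tr&\le\frac{1}{\sqrt M}\exp\big(C\Lambda e^{c|t|}\big),\\
\frac1N\big\|\gamma_B(t)-N\proj{\vp(t)}\big\|_\tr&\le\frac{1}{\sqrt N}\exp\big(C\Lambda e^{c|t|}\big).
\end{align*}
One may take $c=1$ if $\lambda Nv\le m_F/16$. One may also take $c=1$ if $\Lambda\ge\Lambda_0>0$, in which case $C$ depends on $\Lambda_0$ as well.
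\end{corollary}

\begin{remark}[The scaling condition]
The theorem in \cite{CMP} assumes in addition that for every $\ell\ge1$ there is $k_\ell$ with $\lambda\sqrt NM^\ell/\hbar\le(\hbar M)^{k_\ell}$. That condition is used to remove the cut-off, and we do not need it.
\end{remark}

\begin{remark}[The inner exponential]
The bound in \cite{CMP} is printed with $e^{|t|}$ in place of $e^{c|t|}$. What the proof there yields is $e^{c|t|}$ with $c$ depending on $V$: the commutator estimates of \cite[Lemma 4.6]{CMP} carry a factor $e^{Ct}$, which Gr\"onwall's lemma moves into the exponent. We read the theorem in this way, and Corollary \ref{cor} then covers all admissible parameters. The printed value $c=1$ is recovered in the two cases listed in the corollary, which include both regimes below. If $\Lambda\to0$ while $\lambda Nv/m_F$ is not small, neither our argument nor that of \cite{CMP} gives $c=1$ uniformly in time.
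\end{remark}

\noindent\textbf{Microscopic and macroscopic regimes.} Two scalings are singled out in \cite{CMP}. The microscopic one is $\hbar=1$, $N=M$, $\lambda=1/N$ and $m_F=m_B=2$. The macroscopic one is $\hbar=m_B=M^{-1/d}$, $N=M^{1+1/d}$, $\lambda=1/N$ and $m_F=1$. Both have $\kappa=1$, so Theorem \ref{thm} gives the errors $Ce^{C|t|}/\sqrt M$ and $Ce^{C|t|}/\sqrt N$. These are small up to times of order $\log M$, compared with $\log\log M$ for the double exponential bound.

\subsection{Strategy of the proof}
Up to a scalar, the difference between $H$ and the mean-field Hamiltonian is a superposition of products $AB$, where $A$ is a centered one-body observable of the fermions and $B$ is one of the bosons. Commuting such a product with an observable of one species leaves the factor of the other species untouched. Hence the fluctuations of each species are driven linearly by those of the other. We express this by one Duhamel inequality and apply it three times: to $A$, to $B$, and to the projection of one fermion off the Fermi sea. The only semi-classical input is a commutator estimate for the one-particle flow.

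\section{First Quantization I: Preliminaries}\label{s:prelim}

For a bounded operator $O$ on $L^2(\R^d)$, we define the centered observables
\[
A(O)\equiv\sum_{i=1}^MO_{x_i}-\tr(O\omega_0),\qquad B(O)\equiv\sum_{j=1}^NO_{y_j}-N\langle\vp_0,O\vp_0\rangle.
\]
They act on all of $L^2(\R^{d(M+N)})$ and leave $\mathscr H$ invariant. Operators acting on different variables commute. Thus every $A$ commutes with every $B$, and
\begin{equation}\label{AA}
\|[A(O),A(O')]\|_\op\le M\|[O,O']\|_\op,\qquad\|[B(O),B(O')]\|_\op\le N\|[O,O']\|_\op.
\end{equation}
The next two lemmas are standard; compare \cite{Pickl,PP}. We write $Q\equiv1-\omega_0$.

\begin{lemma}[Fermions]\label{lemF}
Let $O$ be bounded, let $K$ be Hilbert-Schmidt, and let $\Phi\in\mathscr H$. Then
\begin{enumerate}
\item $\|A(O)\psi\|\le\|[O,\omega_0]\|_\HS$;
\item $\sqrt M\,\|K_{x_1}\Phi\|\le\|K\|_\HS\|\Phi\|$;
\item $\|\gamma_F^\Phi-\omega_0\|_\tr\le3M\|Q_{x_1}\Phi\|$, if $\|\Phi\|=1$.
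\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $A(O)$ maps the Slater determinant to $\sum_i\phi_1\wedge\dots\wedge QO\phi_i\wedge\dots\wedge\phi_M$. The terms are mutually orthogonal, so $\|A(O)\psi\|=\|QO\omega_0\|_\HS=\|Q[O,\omega_0]\|_\HS$.

(2) We may assume $\|\Phi\|=1$, and we write $\gamma=\gamma_F^\Phi$. If $P$ is a rank-one projection, then $P_{x_i}P_{x_j}=0$ on $\mathscr H$ for $i\ne j$, so $\sum_iP_{x_i}$ is a projection on $\mathscr H$. This gives the Pauli bound $0\le\gamma\le1$. Hence $M\|K_{x_1}\Phi\|^2=\tr(K^*K\gamma)\le\|K\|_\HS^2$.

(3) Let $n=\tr(Q\gamma)=M\|Q_{x_1}\Phi\|^2\le M$, and decompose
\[
\gamma-\omega_0=Q\gamma+\omega_0\gamma Q-\omega_0(1-\gamma)\omega_0.
\]
Each of the first two terms has trace norm at most $\|Q\gamma^{1/2}\|_\HS\|\gamma^{1/2}\|_\HS=\sqrt{nM}$. The operator $\omega_0(1-\gamma)\omega_0$ is non-negative, with trace $n\le\sqrt{nM}$.
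\end{proof}

\begin{lemma}[Bosons]\label{lemB}
Let $O$ be bounded, and let $\Phi\in\mathscr H$ be a unit vector. Then
\begin{enumerate}
\item $\|B(O)\psi\|\le\sqrt N\,\|O\|_\op$;
\item $\big\|\gamma_B^\Phi-N\proj{\vp_0}\big\|_\tr\le\sup_{\|O'\|_\op\le1}\|B(O')\Phi\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $q=1-\proj{\vp_0}$ we have $B(O)\psi=\sum_j(qO)_{y_j}\psi$. The terms are mutually orthogonal, which gives (1). By duality, the left side of (2) equals $\sup_{\|O'\|_\op\le1}|\langle\Phi,B(O')\Phi\rangle|$.
\end{proof}

\section{First Quantization II: The Fluctuation Dynamics}\label{s:fluct}

From now on we work under the hypotheses of Theorem \ref{thm}. Complex conjugation reverses time and preserves these hypotheses, so we only consider $t\ge0$.

\subsection{Variance estimates}
The potentials in \eqref{HH} are bounded and depend norm-continuously on time. The Dyson series therefore provides unitary propagators $U_F(t,s)$ and $U_B(t,s)$ for $h_F$ and $h_B$, and
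\[
\omega(t)=U_F(t,0)\,\omega_0\,U_F(0,t),\qquad\vp(t)=U_B(t,0)\vp_0.
\]
We move the mean-field evolution from the state to the observables by setting
\begin{gather*}
\Psi(t)\equiv\big(U_F(0,t)^{\otimes M}\otimes U_B(0,t)^{\otimes N}\big)\psi(t)\in\mathscr H,\\
f_k(t)\equiv U_F(0,t)\,e_k\,U_F(t,0),\qquad g_k(t)\equiv U_B(0,t)\,e_k\,U_B(t,0).
\end{gather*}
The two quantities that we propagate are
\begin{equation}\label{ab}
a(t)\equiv\sup_{\xi\in\R^d}\frac{\|A(f_\xi(t))\Psi(t)\|}{\sqrt{\hbar M}\,(1+|\xi|)},\qquad b(t)\equiv\sup_{\|O\|_\op\le1}\frac{\|B(O)\Psi(t)\|}{\sqrt N}.
\end{equation}

\begin{proposition}[Variance estimates]\label{prop}
For all $t\ge0$,
\[
a(t)+b(t)\le Ce^{(2\sigma+C\kappa)t}\qquad\text{and}\qquad b(t)\le1+C\kappa t\,e^{(2\sigma+C\kappa)t}.
\]
\end{proposition}

The proof rests on the next two lemmas. The suprema in \eqref{ab} and in \eqref{semi} below are, for fixed parameters, bounded and lower semicontinuous in time, so Gr\"onwall's lemma applies to them.

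\subsection{The infinitesimal generator}

\begin{lemma}[Duhamel inequality]\label{duh}
For every bounded operator $X$ on $L^2(\R^{d(M+N)})$ and all $t\ge0$,
\[
\|X\Psi(t)\|\le\|X\psi\|+\frac\lambda\hbar\int_0^t\!\!\int_{\R^d}|\hat V(k)|\,\big\|\big[X,A(f_k(s))B(g_{-k}(s))\big]\Psi(s)\big\|\dd k\dd s.
\]
\end{lemma}

\begin{proof}
Expanding the product on the right side shows that
\begin{multline*}
H-\sum_ih_F(s)_{x_i}-\sum_jh_B(s)_{y_j}\\
=\lambda\int\hat V(k)\Big(\sum_ie^{ik\cdot x_i}-\tr\big(e_k\omega(s)\big)\Big)\Big(\sum_je^{-ik\cdot y_j}-N\langle\vp(s),e_{-k}\vp(s)\rangle\Big)\dd k-E(s),
\end{multline*}
with the scalar $E(s)=\lambda NM\iint V(x-y)\rho_F(s,x)\rho_B(s,y)\dd x\dd y$. Conjugating with the mean-field propagators, we obtain $i\hbar\partial_s\Psi=\mathcal L(s)\Psi$, where
\[
\mathcal L(s)=\lambda\int\hat V(k)\,A(f_k(s))\,B(g_{-k}(s))\dd k-E(s).
\]
On the whole space $L^2(\R^{d(M+N)})$, this operator is bounded, self-adjoint and strongly continuous in $s$. Hence it generates a unitary propagator there. The claim follows from Duhamel's formula for the equation $i\hbar\partial_s(X\Psi)=\mathcal L\,X\Psi+[X,\mathcal L]\Psi$.
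\end{proof}

\subsection{Commutator estimates}
The following lemma concerns the one-particle flow alone. Its two bounds are versions of \cite[Proposition 3.4]{BPS} and \cite[Lemma 4.2]{BPSS}. The second also appears in \cite{CMP}, but only in the study of the limit $\hbar\downarrow0$. We prove both by the same argument.

\begin{lemma}[Commutator estimates]\label{comm}
For all $0\le s\le t$ and $\xi,k\in\R^d$,
\begin{align}
\|[f_\xi(t),\omega_0]\|_\HS&\le C\sqrt{\hbar M}\,e^{\sigma t}(1+|\xi|),\label{c1}\\
\|[f_\xi(t),f_k(s)]\|_\op&\le C\hbar\,e^{2\sigma(t-s)}(1+|\xi|)\,|k|.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
Let $T=p^2/2m_F$. The unitary operators $W_{\xi,\eta}=\exp(i\xi\cdot x+i\eta\cdot p/m_F)$ satisfy $W_{\xi,0}=e_\xi$ and
\begin{equation}\label{weyl}
e^{i\tau T/\hbar}W_{\xi,\eta}e^{-i\tau T/\hbar}=W_{\xi,\eta+\tau\xi},\qquad W_{\xi,\eta}^*\,u(x)\,W_{\xi,\eta}=u(x-\hbar\eta/m_F)
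\end{equation}
for every bounded function $u$. Let $\|\cdot\|_*$ be either the trace norm or the operator norm. For $\|Y\|_*<\infty$, set
\begin{equation}\label{semi}
|Y|_*\equiv\sup_{\xi,\eta\in\R^d}\frac{\|[W_{\xi,\eta},Y]\|_*}{w(\xi,\eta)},\qquad w(\xi,\eta)\equiv1+|\xi|+\sigma|\eta|.
\end{equation}

\textit{Step 1. Propagation.} We claim that $Y_r=U_F(r,s)YU_F(s,r)$ satisfies
\begin{equation}\label{prp}
|Y_t|_*\le e^{2\sigma(t-s)}|Y|_*.
\end{equation}
Fix $t$, $\xi$ and $\eta$. For $s\le r\le t$ let
\[
\eta_r=\eta+(t-r)\xi,\qquad W_r=W_{\xi,\eta_r},\qquad D_r=W_r^*Y_rW_r-Y_r.
\]
Then $\|D_r\|_*=\|[W_r,Y_r]\|_*$ and $w(\xi,\eta_r)\le e^{\sigma(t-r)}w(\xi,\eta)$. Write $u_r=\lambda NV*\rho_B(r)$ and $\tilde u_r=W_r^*u_rW_r$. The first identity in \eqref{weyl} says that $i\hbar\partial_rW_r=[T,W_r]$, and therefore
\begin{equation}\label{Deq}
i\hbar\partial_rD_r=[T+\tilde u_r,D_r]+[\tilde u_r-u_r,Y_r].
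\end{equation}
This computation is carried out in the interaction picture of $T$, where $W_r$ is constant and only bounded operators occur. By the second identity in \eqref{weyl},
\[
\tilde u_r-u_r=\lambda N\int\hat V(k)\,\langle\vp(r),e_{-k}\vp(r)\rangle\,\big(e^{-i\hbar k\cdot\eta_r/m_F}-1\big)\,e_k\dd k.
\]
Since $\|[e_k,Y_r]\|_*\le(1+|k|)|Y_r|_*$ and $\lambda Nv\le\sigma^2m_F$, it follows that
\[
\frac1\hbar\|[\tilde u_r-u_r,Y_r]\|_*\le\frac{\lambda Nv}{m_F}|\eta_r|\,|Y_r|_*\le\sigma\,w(\xi,\eta_r)\,|Y_r|_*.
\]
The first term on the right of \eqref{Deq} generates a unitary conjugation, which preserves $\|\cdot\|_*$. We apply Duhamel's formula, divide by $w(\xi,\eta)$ and take the supremum. This gives
\[
|Y_t|_*\le e^{\sigma(t-s)}|Y|_*+\sigma\int_s^te^{\sigma(t-r)}|Y_r|_*\dd r,
\]
and Gr\"onwall's lemma proves \eqref{prp}.

\smallskip
\textit{Step 2. Proof of \eqref{c1}.} Use $[e^{iG},\omega_0]=i\int_0^1e^{i\tau G}[G,\omega_0]e^{i(1-\tau)G}\dd\tau$ with $G=\xi\cdot x+\eta\cdot p/m_F$. Assumption \ref{ass}(2) then gives $|\omega_0|_\tr\le C\hbar M$. By \eqref{prp} with $s=0$,
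\[
\|[f_\xi(t),\omega_0]\|_\tr=\|[e_\xi,\omega(t)]\|_\tr\le C\hbar Me^{2\sigma t}(1+|\xi|).
\]
This commutator has operator norm at most $2$, so \eqref{c1} follows from $\|K\|_\HS^2\le\|K\|_\op\|K\|_\tr$.

\smallskip
\textit{Step 3. Proof of \eqref{c2}.} By \eqref{weyl} and $m_F\ge1$, we have $\|[W_{\xi,\eta},e_k]\|_\op\le\hbar|k||\eta|$. Thus $|e_k|_\op\le\hbar|k|/\sigma$. For $Y=e_k$, the operator $[f_\xi(t),f_k(s)]$ is unitarily equivalent to $[e_\xi,Y_t]$, and \eqref{prp} gives \eqref{c2}.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}
Fix $t$ and $\xi$, and apply Lemma \ref{duh} to $X=A(f_\xi(t))$. This operator commutes with $B(g_{-k}(s))$, and $\|B(g_{-k}(s))\Psi(s)\|\le\sqrt N\,b(s)$. Lemma \ref{lemF}(1) and \eqref{AA} therefore give
\[
\|A(f_\xi(t))\Psi(t)\|\le\|[f_\xi(t),\omega_0]\|_\HS+\frac{\lambda M\sqrt N}{\hbar}\int_0^t\!\!\int|\hat V(k)|\,\|[f_\xi(t),f_k(s)]\|_\op\,b(s)\dd k\dd s.
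\]
We insert Lemma \ref{comm} and use $\lambda M\sqrt N=\kappa\sqrt{\hbar M}$ to obtain
\begin{equation}\label{ia}
a(t)\le Ce^{\sigma t}+C\kappa\int_0^te^{2\sigma(t-s)}b(s)\dd s.
\end{equation}

Next, apply Lemma \ref{duh} to $X=B(O)$ with $\|O\|_\op\le1$. This operator commutes with $A(f_k(s))$, and $\|[O,g_{-k}(s)]\|_\op\le2$. By Lemma \ref{lemB}(1) and \eqref{AA},
\[
\|B(O)\Psi(t)\|\le\sqrt N+\frac{2\lambda N}{\hbar}\int_0^t\!\!\int|\hat V(k)|\,\sqrt{\hbar M}\,(1+|k|)\,a(s)\dd k\dd s.
\]
Since $\lambda N\sqrt{M/\hbar}=\kappa\sqrt N$, this yields
\begin{equation}\label{ib}
b(t)\le1+2v\kappa\int_0^ta(s)\dd s.
\end{equation}

By \eqref{ia} and \eqref{ib}, the function $z(t)=e^{-2\sigma t}(a(t)+b(t))$ satisfies $z(t)\le C+C\kappa\int_0^tz(s)\dd s$. Gr\"onwall's lemma gives the first bound of the proposition. Inserting that bound into \eqref{ib} gives the second. \qed

\section{First Quantization III: Proof of Theorem \ref{thm}}\label{s:proof}

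\begin{proof}[Proof of Theorem \ref{thm}]
Conjugation with $U_F(0,t)$ maps $\gamma_F(t)-\omega(t)$ to $\gamma_F^{\Psi(t)}-\omega_0$. Likewise, conjugation with $U_B(0,t)$ maps $\gamma_B(t)-N\proj{\vp(t)}$ to $\gamma_B^{\Psi(t)}-N\proj{\vp_0}$. Neither changes the trace norm.

\smallskip
\textit{Proof of \eqref{mainF}.} We apply Lemma \ref{duh} to $X=Q_{x_1}$; the lemma does not require $X$ to preserve $\mathscr H$. We have $Q_{x_1}\psi=0$ and
\[
\big[Q_{x_1},A(f_k(s))B(g_{-k}(s))\big]\Psi(s)=[f_k(s),\omega_0]_{x_1}\,B(g_{-k}(s))\Psi(s).
\]
The vector $B(g_{-k}(s))\Psi(s)$ lies in $\mathscr H$, so Lemma \ref{lemF}(2) applies to it. Together with \eqref{c1} and Proposition \ref{prop}, this gives
\begin{align*}
\sqrt M\,\|Q_{x_1}\Psi(t)\|&\le\frac{\lambda\sqrt N}{\hbar}\int_0^t\!\!\int|\hat V(k)|\,\|[f_k(s),\omega_0]\|_\HS\,b(s)\dd k\dd s\\
&\le C\kappa\int_0^te^{\sigma s}b(s)\dd s\le C\kappa t\,e^{(3\sigma+C\kappa)t}.
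\end{align*}
Now \eqref{mainF} follows from Lemma \ref{lemF}(3).

\smallskip
\textit{Proof of \eqref{mainB}.} By Lemma \ref{lemB}(2), the left side of \eqref{mainB} is at most $b(t)/\sqrt N$. By Proposition \ref{prop}, $b(t)\le1+\mathcal E(t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $m_F\ge1$ and $\sqrt{\hbar M^{-1/d}}\le\hbar$, Assumption \ref{ass}(2) holds with $L=2C_0$. Since $\lambda N\le m_F$, Theorem \ref{thm} applies with $\sigma=1+\sqrt v$. Let $c>3\sigma$. From $1+y\le e^y$ and $\kappa\le\Lambda$ we get
\[
1+\mathcal E(t)\le\big(1+C\kappa|t|e^{3\sigma|t|}\big)e^{C\kappa|t|}\le\exp\big(2C\kappa|t|e^{3\sigma|t|}\big)\le\exp\Big(\frac{2C}{c-3\sigma}\,\Lambda e^{c|t|}\Big),
\]
which proves both estimates. If $\lambda Nv\le m_F/16$, we may instead take $\sigma=1/4$ and $c=1$. If $\Lambda\ge\Lambda_0$, we use
\[
1+\mathcal E(t)\le e^{(3\sigma+2C\kappa)|t|}\le\exp\big((3\sigma/\Lambda_0+2C)\,\Lambda e^{|t|}\big).\qedhere
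\]
\end{proof}

\end{document}
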